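\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathop{\mathbb{E}}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\PG}{PG}

\title{Explicit Rank Extractors of Near-Optimal Size over Polylogarithmic Fields, with Applications to Strong Blocking Sets}
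\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit weak lossless rank extractors of size $O_\eps(r^{1+\eps}(k-r))$, for every rank $r$ and ambient dimension $k$, over every finite field of size at least $(2\log 2r)^{O_\eps(1)}$. The size is within a factor $O_\eps(r^\eps)$ of the probabilistic bound. Guo, Raj, Shangguan, and Zhang attained that bound over non-prime fields of size $\poly(r)$. Our fields may be exponentially smaller, and may be prime. Over prime fields of size independent of $k$, the best previous construction, by Cohen, Doron, and Goldgraber, required $q>r$ and had size $O(q^3r^5k)$.

The construction extends to condensers of every output dimension $t\ge r$, where the size is divided by $t-r+1$. It also gives strong $s$-blocking sets in $\PG(k-1,q)$ of size $O_\eps(s^{1+\eps}(k-s)q^s)$ once $q$ is polylogarithmic in $s$.

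The matrices are built by successive low-rank corrections. Each correction is taken from a Cauchy-type matrix over a function field on whose fibers Frobenius acts as a reflection.
\end{abstract}

\section{Introduction}

A few random linear maps suffice to compress any subspace of a given dimension without loss. Over large fields, Vandermonde matrices do as well as random ones. Over small fields, explicit families have been much larger, mainly because algebraic constructions run out of evaluation points. This paper shows that polylogarithmically many field elements are enough to come close to the random bound.

\paragraph{Lossless rank condensers and extractors.}
We use the terminology of \cite{FG15,GRSZ26}. Families may contain repetitions, and \emph{explicit} means constructible in deterministic time $\poly(k,q)$.

\begin{definition}
Let $1\le r\le t\le k$. Matrices $E_1,\dots,E_n\in\F_q^{t\times k}$ form a $(k,r,t,L)$ \emph{weak lossless rank condenser} if, for each $M\in\F_q^{k\times r}$ of rank $r$, at most $L$ indices $i$ have $\rank(E_iM)<r$. The condenser is \emph{strong} if even $\sum_i(r-\rank(E_iM))\le L$. Its \emph{size} is $n$ and its \emph{error} is $L/n$. For $t=r$ it is called a lossless rank \emph{extractor}.
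\end{definition}

Random families of size $O(r(k-r))$ are extractors with constant error over every finite field \cite[Theorem~A.1]{GRSZ26}. Gabizon and Raz \cite{GR08} gave the first explicit construction. The construction of Forbes and Shpilka \cite{FS12}, as analyzed in \cite{FSS14}, has $L=r(k-r)$, but needs $q>r(k-r)$.

Guo, Raj, Shangguan, and Zhang \cite{GRSZ26} made the field size independent of $k$. Their main theorem gives strong extractors with $L=O(r(k-r))$, for infinitely many $k$, when $q\ge\poly(r)$ is not prime. For prime $q\ge\poly(r)$ they lose a factor $r^{O(\log r)}$. For arbitrary $q$ they obtain only dispersers ($L=n-1$), of size exponential in $r$. Cohen, Doron, and Goldgraber \cite{CDG26} then covered every $q>r/\delta$, with error $\delta$ and size $O(q^3r^5k/(\delta-r/q)^5)$. All these extractors need $q>r$, which leaves the following question.

\begin{question}\label{q:main}
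Are there explicit lossless rank extractors of size close to $r(k-r)$ over fields much smaller than $r$, and over prime fields of size independent of $k$?
\end{question}

We answer both parts positively for weak extractors.

\paragraph{Subspace designs.}
A family of subspaces of $\F_q^k$ is an $(r,A)$ \emph{weak subspace design} if each $r$-dimensional subspace meets at most $A$ of them nontrivially. The kernels of a weak condenser form such a design. For codimension $t$, Guruswami and Kopparty \cite{GK16} achieved $A=O(rk/(t-r+1))$ over large fields. Guruswami, Xing, and Yuan \cite{GXY18} treated small fields at the cost of a factor $\log_qk$. Both results hold in the strong sense. The first open problem of \cite{GRSZ26} asks for strong designs that keep the gain $t-r+1$ over fields of size independent of $k$, without this logarithm. The recent designs over constant-size fields \cite{GGH26,CDG26,CWZZ26} bound the average intersection dimension by a fraction of $r$, and do not give lossless condensers with $t$ close to $r$.

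\paragraph{Blocking sets.}
A point set in $\PG(k-1,q)$ is a \emph{strong $s$-blocking set} if it contains a spanning set of every subspace of codimension $s$. The probabilistic bound is $O(s(k-s)q^s)$ \cite{BDGP24}. It is attained explicitly in \cite{GRSZ26} for non-prime $q\ge\poly(s)$ and infinitely many $k$. For every $q>s+1$, \cite{CDG26} gives size $O(s^5kq^{s+8})$.

\subsection{Main Results}

\paragraph{Lossless rank extractors.}
Table~\ref{tab} compares the first result with earlier work.

\begin{theorem}[Special case of Theorem~\ref{thm:main}]\label{thm:ext}
For every $\eps\in(0,1]$ there is a constant $c_\eps$ such that the following holds. For all $1\le r<k$ and every prime power $q\ge(2\log2r)^{c_\eps}$, there is an explicit weak lossless rank extractor over $\F_q$ with
\[
n\le c_\eps\,r^{1+\eps}(k-r)\qquad\text{and}\qquad L/n\le\frac1{2\log2r}.
\]
If also $q\ge r^\eps$ and $r\ge16$, then $n\le(\log r)^{O(\eps^{-1}\log\log\log r)}\,r(k-r)$.
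\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
\hline
Reference & Condition on $q$ & Values of $k$ & Size for error $1/2$\\\hline\hline
\cite{FS12,FSS14} & $q>2r(k-r)$ & all & $O(r(k-r))$\\\hline
\cite{GRSZ26} & non-prime, $q\ge\poly(r)$ & infinitely many & $O(r(k-r))$\\\hline
\cite{GRSZ26} & prime, $q\ge\poly(r)$ & infinitely many & $r^{O(\log r)}(k-r)$\\\hline
\cite{CDG26} & $q\ge4r$ & all & $O(q^3r^5k)$\\\hline
Theorem~\ref{thm:ext} & $q\ge(2\log2r)^{c_\eps}$ & all & $O_\eps(r^{1+\eps}(k-r))$\\\hline
\end{tabular}
\caption{Explicit weak lossless rank extractors.}\label{tab}
\end{table}

\paragraph{Subspace designs.}
The same fields support the full gain from extra codimension.

\begin{theorem}[Special case of Theorem~\ref{thm:main}]\label{thm:design}
Under the hypotheses of Theorem~\ref{thm:ext}, for every $r\le t<k$ there is an explicit $(r,\,n/(2\log2r))$ weak subspace design that consists of $n$ subspaces of codimension $t$ in $\F_q^k$, where
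\[
n\le c_\eps\,\frac{r^{1+\eps}(k-r)}{t-r+1}.
\]
\end{theorem}

\paragraph{Strong $s$-blocking sets.}
Here the running time is polynomial in $k$ and $q^s$.

\begin{theorem}\label{thm:block}
For every $\eps\in(0,1]$, all $1\le s\le k-2$, and every prime power $q\ge(2\log(2s+2))^{c_\eps}$, there is an explicit strong $s$-blocking set in $\PG(k-1,q)$ of size $O_\eps(s^{1+\eps}(k-s)q^s)$.
\end{theorem}

\begin{remark}
The ideal result would be a strong extractor with $L=O(r(k-r))$ over every field. We do not prove it. Our guarantee is the weak one, our fields grow slowly with $r$, and our size has a small overhead. Where the main theorem of \cite{GRSZ26} applies, its conclusion remains stronger than ours.
\end{remark}

\subsection{Technical Overview}

The analyses in \cite{GRSZ26,CDG26} count the zeros of an $r\times r$ determinant. This bounds the average corank by about $r/q$ at best. We instead reduce the corank in $O(1+\log_qr)$ rounds, each with at most $q$ choices.

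\paragraph{Locating the kernel.}
Along with a candidate matrix $E$, we maintain two ordered lists of linear tests, one for each kernel of $EM$. The invariant is that the first $x$ tests leave a subspace of the kernel of dimension at most $D/(x+1)$, for every $x\ge0$. Initially $D=r(k-r)$, and $D<1$ means that $EM$ is invertible. A round with $B$ choices divides $D$ by almost $B$. The total number of choices is therefore close to $r(k-r)$.

Repeatedly recovering what an earlier step missed is a familiar idea for extractors \cite{WZ99}. The point here is that one choice serves both to correct $E$ and to rebuild both lists.

\paragraph{Low displacement rank.}
A round adds to $E$ a matrix of functions on a curve, evaluated at a point $z$. The curve has an automorphism $\sigma$, and moving $z$ one step along its orbit changes the correction by a matrix of small rank. This is low displacement rank in the sense of \cite{KKM79}. The rows of these differences become the new tests. A kernel vector that survives many tests is then a kernel vector at many points of the orbit, and a zero count limits the number of such vectors, as in \cite{GK16}. To prove that the determinant is nonzero we use valuations, following \cite{GR08,FS12,GRSZ26}.

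\paragraph{Dihedral function fields.}
The automorphism must have order about $\sqrt D$, which may far exceed $q$. Guruswami \cite{Gur09} and Guruswami, Xing, and Yuan \cite{GXY18} obtained such automorphisms from cyclotomic function fields. We need only \emph{one} $\F_q$-rational evaluation in each orbit, so we twist their construction to make Frobenius invert $\sigma$. Frobenius then acts on each relevant orbit as a reflection of an odd cycle, which has a fixed point. This works for every $q$, prime or not.

\section{Preliminaries and Notation}

Logarithms are binary unless a base is shown, and $[n]=\{1,\dots,n\}$. We write $G[S,S']$ for the submatrix of $G$ with rows $S$ and columns $S'$. Implied constants are absolute. In the lemmas, ``explicit'' refers to time polynomial in $q$ and the numerical parameters, with error parameters inverted. Put
\[
\tau(x)=(\log x)^{\log\log\log x}\quad(x\ge16),\qquad \tau(x)=4\quad(x\le16).
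\]
Then $\tau$ is nondecreasing, $\log x\le\tau(x)\le x^{o(1)}$, and $\tau(x^{O(1)})\le\tau(x)^{O(1)}$.

\subsection{Function Fields}

See \cite{Sti09} for background. Let $F$ be a function field with constant field $\KK$, and let $T\in F$ satisfy $[F:\KK(T)]=Q$. The pole divisor $(T)_\infty$ has degree $Q$. We say that $f$ has \emph{weight} at most $\beta$ if $f\in\mathcal L(\beta(T)_\infty)$. Such a function, if nonzero, has at most $\beta Q$ zeros counted with multiplicity. A determinant vanishes at a place to order at least the corank there \cite[Lemma~2.13]{GRSZ26}. Together these facts give the following.

\begin{lemma}\label{lem:zeros}
Let $A$ be a square matrix over $F$ with entries of finite weight. If $\det A$ is nonzero and has weight at most $\beta$, then $\sum_z\corank A(z)\le\beta Q$, where $z$ ranges over the rational places that are not poles of $T$.
\end{lemma}

\subsection{Lossy Condensers}

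The next bound is the folded Wronskian argument of \cite{GK16}, with the degree count of \cite{FSS14}.

\begin{lemma}\label{lem:GK}
Let $\gamma\in\F^\times$ have order at least $h$, and let $Y$ be an $s$-dimensional space of polynomials over $\F$ of degree less than $h$. Let $\Sigma_a\subseteq\F^\times$ be pairwise disjoint geometric progressions of ratio $\gamma$ with $|\Sigma_a|\ge s$, and put $Y_a=\{f\in Y:f|_{\Sigma_a}=0\}$. Then
\[
\sum_a(|\Sigma_a|-s+1)\dim Y_a\le s(h-s).
\]
\end{lemma}

\begin{proof}
Assume $s\ge1$, and consider $\det(f_j(\gamma^{i-1}X))_{i,j\in[s]}$ for a basis $(f_j)$ of $Y$. Choose the basis with distinct degrees. The Vandermonde determinant shows that this polynomial is nonzero, and its degree is at most $sh-\binom{s+1}2$. A basis with distinct orders at $0$ shows that it is divisible by $X^{\binom s2}$. So it has at most $s(h-s)$ nonzero roots, counted with multiplicity. Each of the first $|\Sigma_a|-s+1$ terms of $\Sigma_a$ is a root of multiplicity at least $\dim Y_a$.
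\end{proof}

We need two forms of subspace design codes, due in substance to \cite{GK16} and \cite{GGH26}, respectively. Appendix~\ref{app} proves them with the uniformity used here.

\begin{lemma}\label{lem:cond}
Let $x,n,s$ be positive integers and $\eta\in(0,1]$. There are explicit matrices $C_1,\dots,C_n$ over $\F_q$, with $x$ columns and at most $O(x/(\eta n))+b$ rows, such that
\[
\ex_{a\in[n]}\dim(K\cap\ker C_a)\le\eta\dim K
\]
for every subspace $K\subseteq\F_q^x$ of dimension at most $s$. One may take
\begin{enumerate}
\item[(a)] $b=O\bigl(s(1+\log_q(xns/\eta))\bigr)$, or
\item[(b)] $b=(q^{s^2}/\eta)^{O(1)}$, if $n$ is a power of $4$.
\end{enumerate}
The running time is $\poly(q,x,n,b,1/\eta)$.
\end{lemma}

\subsection{Moduli of Small Order}

We use the following theorem of Adleman, Pomerance, and Rumely \cite[Theorem~3]{APR83}: for every $y\ge2$ there is a positive integer $e\le\tau(y)^{O(1)}$ such that the product of the primes $\lambda$ with $(\lambda-1)\mid e$ exceeds $y$.

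\begin{lemma}\label{lem:modulus}
Let $N\ge2$ and $x=\min\{q,N\}$. There are an odd integer $Q$ and an even integer $d\ge2$ with
\[
Q\mid q^d-1,\qquad N<Q\le\tau(x)^{O(1)}N,\qquad d\le\tau(x)^{O(1)}\log N.
\]
They can be found by exhaustive search in time $\poly(q,N)$.
\end{lemma}

\begin{proof}
Apply the theorem with $y=x^c$ for a large constant $c$. Every prime $\lambda$ that occurs is at most $e+1$. After discarding $2$ and the characteristic, their product $\Pi$ is therefore still at least $x^{10}$, and it divides $q^e-1$.

We find an odd $j$ such that $N_j=(q^j-1)/(q-1)$ satisfies $N_j\le N<\lcm(N_j,\Pi)$. If $N<\Pi$, take $j=1$. Otherwise $x=q$ and $N\ge q^{10}$. Let $i$ be the largest odd integer with $q^i\le N$. Since $N_i$ and $N_{i-2}$ are coprime, some $j\in\{i,i-2\}$ has $\gcd(N_j,\Pi)\le\sqrt\Pi$. Then $\lcm(N_j,\Pi)\ge q^{i-3}q^5>N$.

The integer $N_j$ is odd. Multiply it by the primes of $\Pi$ that do not divide it, one at a time, until the product $Q$ exceeds $N$. Then $Q\le(e+1)N$, and we may take $d=2ej$.
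\end{proof}

\section{Separating Matrices}\label{sec:sep}

We regard the rows of a matrix $V$ as an ordered list, continued by zero rows. A product $RV$ uses as many initial rows of $V$ as $R$ has columns. For a subspace $K$ of the domain of $V$, let $K(V,x)$ be the set of vectors in $K$ annihilated by the first $x$ rows.

\begin{definition}
The matrix $V$ \emph{$D$-separates} $K$ if $(x+1)\dim K(V,x)\le D$ for all integers $x\ge0$.
\end{definition}

In this case the first $\lfloor D\rfloor$ rows are already injective on $K$. If $D\le w^2$ for a positive integer $w$, then taking $x=w$ gives
\begin{equation}\label{eq:dim}
\dim K\le w+\dim K(V,w)<2w.
\end{equation}

The next lemma uses $n$ choices to divide $D$ by about $n$, except on an initial part of the list. The multiscale layout follows the idea of priority encoding \cite{ABELS96}.

\begin{lemma}\label{lem:compress}
Let $D\ge1$, let $n,s$ be positive integers, let $\delta_0\in(0,1/2]$, and put $\ell=\lceil\log s\rceil+3$. There are explicit matrices $R_1,\dots,R_n$ over $\F_q$ with the following property. If $V$ $D$-separates $K$ and $\dim K\le s$, then for all but $\delta_0n$ indices $a$,
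\[
(x+1)\dim K(R_aV,x)\le O\!\left(\frac{\ell^3D}{\delta_0n}\right)\qquad\text{for all }x\ge2\ell^2b.
\]
The positive integer $b$ may be taken to be
\textup{(a)} $O(s(1+\log_q(Dns/\delta_0)))$, or
\textup{(b)} $(q^{s^2}/\delta_0)^{O(1)}$, if $n$ is a power of $4$.
\end{lemma}

\begin{proof}
Put $x_i=\lfloor2^iD/s\rfloor$. For $0\le i\le j<\ell$, take matrices $C^{ij}_a$ from Lemma~\ref{lem:cond} with $x_i$ columns and $\eta=2^{i-j}\delta_0/(2\ell^2)$. They are empty if $x_i=0$. \emph{Level $j$} is the stack of $C_a^{0j},\dots,C_a^{jj}$, each acting on its first $x_i$ coordinates. Let $R_a$ be the stack of the levels in increasing order. Levels $0,\dots,j$ together have at most $2^jy+\ell^2b$ rows, where $y=O(\ell^3D/(\delta_0ns))$.

Let $K_{-1}=K$ and $K_i=K(V,x_i)$, so that $\dim K_i\le s/2^i$. Let $Y_i$ be the image of $K_{i-1}$ under the first $x_i$ rows of $V$. Filtering by the $K_i$ shows that the subspace of $K$ annihilated by level $j$ of $R_aV$ has dimension at most
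\[
\dim K_j+\sum_{i=0}^j\dim(Y_i\cap\ker C_a^{ij}).
\]
The sum has expectation at most $2^{-j}s\delta_0/\ell$. By Markov's inequality and a union bound, for all but $\delta_0n$ indices $a$ the displayed quantity is at most $2s/2^j$ for every $j$. In particular it is zero for $j=\ell-1$.

Fix such an $a$, and let $x\ge2\ell^2b$. If $x<2y$, then $(x+1)s\le4ys$. Otherwise take the largest $j<\ell$ with $2^{j+1}y\le x$. The first $x$ rows contain level $j$. If $j=\ell-1$, then $K(R_aV,x)=0$. If not, then $x<2^{j+2}y$, so $(x+1)\dim K(R_aV,x)\le16ys$.
\end{proof}

\section{A Dihedral Analog of Cauchy Matrices}\label{sec:cauchy}

Throughout this section, $Q$ is odd, $d\ge2$ is even, $Q\mid q^d-1$, and $2\le2N<Q$.

\paragraph{Construction.}
Write $\KK=\F_{q^d}=\F_q(\theta)$ and $\theta_i=\theta^{q^i}$ for $i\in\Z/d$. Let $\zeta\in\KK$ have order $Q$, and put $\pi=\prod_i(T-\theta_i)\in\F_q[T]$. Let $\langle n\rangle\in\{0,\dots,Q-1\}$ denote the residue of $n$ modulo $Q$. Let $\mu$ be the inverse of $-q$ modulo $Q$. Since $d$ is even, $\mu^d\equiv1$. Define
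\[
F=\KK(T,y),\qquad y^Q=\prod_{i\in\Z/d}(T-\theta_i)^{\langle\mu^i\rangle}.
\]
This equation is Eisenstein at $T-\theta_0$. Hence $[F:\KK(T)]=Q$, the constant field is $\KK$, and there is a totally ramified place $\fp$ over $T=\theta_0$. Write $v$ for its normalized valuation and $\cO$ for its valuation ring. Then $v(\pi)=Q$.

For $n\in\Z$, put
\[
u_n=y^n\prod_i(T-\theta_i)^{-\lfloor n\langle\mu^i\rangle/Q\rfloor},
\qquad\text{so that}\qquad
u_n^Q=\prod_i(T-\theta_i)^{\langle n\mu^i\rangle}.
\]
Thus $u_n$ depends only on $n$ modulo $Q$, has weight at most $d$, and satisfies $v(u_n)=\langle n\rangle$.

Let $\sigma$ be the $\KK(T)$-automorphism with $\sigma(y)=\zeta y$, so that $\sigma(u_n)=\zeta^nu_n$. Let $\phi$ fix $T$ and act on $\KK$ as the $q$-th power map. Since $\phi(y^Q)=u_{-q}^Q$, we can extend $\phi$ to $F$ by $\phi(y)=u_{-q}$. The ratio $\phi(u_n)/u_{-qn}$ is a quotient of monic polynomials in $T$ whose $Q$-th power is $1$, so it equals $1$. Consequently
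\begin{equation}\label{eq:dihedral}
\phi(u_n)=u_{-qn},\qquad\phi^d=1,\qquad\phi\sigma=\sigma^{-1}\phi.
\end{equation}

Finally, put $\pi_0=\pi/(T-\theta_0)$ and define a symmetric $N\times N$ matrix $G$ over $F$ by
\begin{equation}\label{eq:G}
G_{\alpha\beta}=\sum_{j=0}^{d-1}\phi^j\!\left(\frac{\pi_0\,u_\alpha u_\beta}{\zeta^{\alpha+\beta}-1}\right),\qquad\alpha,\beta\in[N].
\end{equation}
Its entries are fixed by $\phi$ and have weight at most $3d$.

\paragraph{Analysis.}
We first examine $G$ at $\fp$, and then above the points of $\F_q$.

\begin{lemma}\label{lem:local}
We have $G=\Delta\,\cC\,\Delta$, where $\Delta=\diag(u_1,\dots,u_N)$ and every minor of $\cC$ is a unit of $\cO$.
\end{lemma}

\begin{proof}
For $j\ne0$, the polynomial $\phi^j(\pi_0)$ vanishes at $\theta_0$. The corresponding term of \eqref{eq:G} therefore has valuation at least $Q>\alpha+\beta$. Hence $\cC_{\alpha\beta}=G_{\alpha\beta}/(u_\alpha u_\beta)$ lies in $\cO$ and reduces to
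\[
\frac{\pi_0(\theta_0)\,\zeta^{-\beta}}{\zeta^\alpha-\zeta^{-\beta}}.
\]
The $2N$ elements $\zeta^\alpha,\zeta^{-\beta}$ are distinct. So the reduction is a Cauchy matrix with rescaled columns, and all its minors are nonzero.
\end{proof}

\begin{lemma}\label{lem:points}
For each $a\in\F_q$ there are distinct $\KK$-rational places $z_{a,0},\dots,z_{a,Q-1}$ over $T=a$ such that
\begin{enumerate}
\item $G(z_{a,0})$ has entries in $\F_q$, and
\item $\rank\bigl(G(z_{a,i})-G(z_{a,i-1})\bigr)\le d$ for $1\le i<Q$.
\end{enumerate}
These matrices can be computed in time $\poly(q,Q,d)$.
\end{lemma}

\begin{proof}
The ring $\mathcal R=\KK[T,u_1,\dots,u_{Q-1}]$ is preserved by $\sigma$ and $\phi$. Consider the $\KK$-algebra homomorphisms $z:\mathcal R\to\overline\KK$ with $z(T)=a$. Since $\pi(a)\ne0$ and $\mathcal R[1/\pi]=\KK[T,1/\pi,y]$, they correspond to the $Q$ roots $y$ of the defining equation at $T=a$. If $z$ is one of them, they are the maps $z\sigma^i$ with $i\in\Z/Q$.

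The formula $z^*(f)=z(\phi^{-1}f)^q$ defines another such homomorphism, say $z^*=z\sigma^j$. By \eqref{eq:dihedral}, $(z\sigma^i)^*=z\sigma^{j-i}$. Since $Q$ is odd, we can solve $2i\equiv j$. This gives a homomorphism $z_{a,0}$ with
\[
z_{a,0}(\phi f)=z_{a,0}(f)^q\qquad(f\in\mathcal R).
\]
Its values lie in $\KK$ because $\phi^d=1$, and they lie in $\F_q$ on elements fixed by $\phi$. So the maps $z_{a,i}=z_{a,0}\sigma^i$ are the evaluations at $Q$ distinct rational places, and the first claim holds.

For the second claim, fix $j$ and put $\omega=\zeta^{q^j(\alpha+\beta)}$. The $j$-th term of \eqref{eq:G} is
\[
\frac{\phi^j(\pi_0)\,\phi^j(u_\alpha)\,\phi^j(u_\beta)}{\omega-1},
\]
and $\sigma$ multiplies it by $\omega$ for even $j$ and by $\omega^{-1}$ for odd $j$. Applying $\sigma-1$ thus replaces $1/(\omega-1)$ by $1$ or by $-\omega^{-1}$. In both cases the result is a function of $\alpha$ times a function of $\beta$. Hence $\sigma G-G$ is a sum of $d$ outer products of vectors over $\mathcal R$. Now evaluate at $z_{a,i-1}$.

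The computation needs only a model of $\KK$ and the roots in $\KK$ of polynomials of degree $Q$. Both can be found deterministically in time $\poly(q,Q,d)$ \cite{Sho90,Ber70}.
\end{proof}

\section{Low-Rank Corrections}\label{sec:update}

Let $w=2^J$ with $J\ge0$. Call a subspace $K\subseteq\F_q^{w^2}$ \emph{admissible} if the identity matrix $w^2$-separates it. By \eqref{eq:dim}, it then has dimension less than $2w$. Put
\[
\rho_j=4w/2^j\quad(0\le j\le J),\qquad\rho=\sum_j\rho_j<8w.
\]

\subsection{Reducing the Number of Coordinates}

We can afford an automorphism of order about $w$, but there are $w^2$ coordinates. The next lemma maps them to about $w$ polynomial coordinates. Only a few dimensions of $K$ need the blocks of high degree.

\begin{lemma}\label{lem:Phi}
There are $h=O(w(J+1)^2)$ and explicit matrices $\Phi_j\in\F_q[Z]^{h\times w^2}$, $0\le j\le J$, with entries of degree at most $(j+1)2^{j+1}$, such that the following holds. Let $\Phi$ be the stack of the blocks $\Phi_0,\dots,\Phi_J$, and let $K$ be admissible. Then the $\F_q(Z)$-span of $\Phi K$ has a basis $(y_p)_{p\in\mathcal P}$, indexed by a set $\mathcal P$ of $\dim K$ row positions, such that
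\begin{enumerate}
\item $y_p$ is regular at $Z=0$, and the first nonzero entry of $y_p(0)$ is in position $p$;
\item at most $\rho_j$ elements of $\mathcal P$ lie in block $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_0=(J+3)w$ and $e_j=(j+1)2^j$. Let $\F'$ be the smallest extension of $\F_q$ with more than $h_0e_J$ elements, let $\gamma$ generate its multiplicative group, and put $h=h_0[\F':\F_q]$. Identify $\F_q^h$ with the polynomials over $\F'$ of degree less than $h_0$.

Fix $j$. Split $[2^jw]$ into the $j+1$ ranges $[w]$ and $(2^{i-1}w,2^iw]$, $i\in[j]$. Cut each range into $2^j$ equal intervals, and list all the intervals in order as $I_0,\dots,I_{e_j-1}$. Let $H_a$ map $(\F')^{I_a}$ isomorphically onto the polynomials of degree less than $h_0$ that vanish on
\[
\Sigma_a=\{\gamma^{ah_0+l}:0\le l<h_0-|I_a|\}.
\]
These progressions are disjoint, and each has at least $2w$ elements. With $o_j=\sum_{i<j}e_i\le e_j$, define
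\[
\Phi_jf=Z^{o_j}\sum_{a=0}^{e_j-1}Z^aH_a(f|_{I_a})\qquad(f\in\F_q^{w^2}).
\]

Choose a basis of $K$ whose vectors have distinct first nonzero positions. Let $\kappa_a$ be the number of these positions in $I_a$. By admissibility, fewer than $w/2^j$ of them exceed $2^jw$. Moreover, a range of length $x$ contains at most $w^2/x$ of them, and its intervals have length $x/2^j$. Hence
\[
\sum_a\kappa_a|I_a|\le(j+1)w^2/2^j.
\]
To each basis vector $f$ that starts in $I_a$, attach the polynomial $H_a(f|_{I_a})$. The $\kappa_a$ polynomials attached to a given $I_a$ are independent over $\F'$. Let $s<2w$ be the dimension of the $\F'$-span of all attached polynomials. Lemma~\ref{lem:GK} gives $\sum_a(h_0-|I_a|-s+1)\kappa_a\le s(h_0-s)$, so
\[
\sum_a\kappa_a-s\le\frac{\sum_a\kappa_a|I_a|}{h_0-s}<\frac w{2^j}.
\]
Let $K^{(j)}$ be spanned by $s$ basis vectors whose attached polynomials are independent. Its codimension in $K$ is a sum of two nonnegative integers, each less than $w/2^j$. So it is less than $2w/2^j$, and $K^{(J)}=K$.

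Write $\ord$ for the minimum order at $Z=0$ of the entries of a vector. The images under $\Phi_j$ of the chosen basis vectors have orders less than $o_j+e_j$, and their lowest coefficients are independent over $\F_q$. Therefore every nonzero $f\in K^{(j)}\otimes\F_q(Z)$ satisfies
\begin{equation}\label{eq:ord}
\ord(\Phi_jf)<\ord(f)+o_j+e_j.
\end{equation}
For $j'>j$, on the other hand, $\ord(\Phi_{j'}f)\ge\ord(f)+o_j+e_j$.

Taking $j=J$ in \eqref{eq:ord} shows that the span $Y$ of $\Phi K$ has dimension $\dim K$. The values at $0$ of the regular vectors of $Y$ form an $\F_q$-space of the same dimension. Lift an echelon basis of this space to obtain $(y_p)_{p\in\mathcal P}$.

Any nonzero $\F_q(Z)$-combination of the $y_p$ with $p$ beyond block $j$ attains its minimum order beyond block $j$. By \eqref{eq:ord}, no nonzero vector in the span of $\Phi K^{(j)}$ does so. These two subspaces of $Y$ thus meet trivially, and at most $2w/2^j=\rho_{j+1}$ elements of $\mathcal P$ lie beyond block $j$. Block $0$ contains at most $\dim K<\rho_0$ elements.
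\end{proof}

\subsection{The Correction Matrix}

\paragraph{Construction.}
Put $N=(J+1)(h+2\rho)$. Apply Lemma~\ref{lem:modulus} to $2N$ to obtain $Q$ and $d$, and take $F$ and $G$ from Section~\ref{sec:cauchy}. Partition $[\rho]$ into consecutive intervals $S_j$ of size $\rho_j$. Index the rows of $\Phi_j$ by
\[
\Omega_j=j(h+2\rho)+[h]\subseteq[N].
\]
Indices from different sets $\Omega_j$ differ by more than $2\rho$. Let $\Gamma$ be the $\rho\times w^2$ matrix whose rows indexed by $S_j$ are
\[
G[S_j,\Omega_j]\;\Phi_j(\pi).
\]
Let $G_0=\Delta_0\cC_0\Delta_0$ be the leading $\rho\times\rho$ submatrix of $G=\Delta\cC\Delta$. The correction matrix is the symmetric matrix
\[
P=\Gamma^\top G_0\,\Gamma.
\]

\paragraph{Analysis.}
At $\fp$, the map $\Delta_0\Gamma$ turns every admissible subspace into a coordinate subspace.

\begin{lemma}\label{lem:coordinate}
If $K$ is admissible, then the $F$-span of $\Delta_0\Gamma K$ has a basis of $\dim K$ vectors in $\cO^\rho$ that reduce modulo $\fp$ to distinct standard basis vectors.
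\end{lemma}

\begin{proof}
Let $\Delta_\Omega=\diag(u_i:i\in\bigcup_j\Omega_j)$. Then
\[
\Delta_0\Gamma=\Delta_0^2\cdot\diag\bigl(\cC[S_j,\Omega_j]\bigr)_j\cdot\Delta_\Omega\cdot\Phi(\pi).
\]
We follow the basis $(y_p(\pi))$ from Lemma~\ref{lem:Phi} through the three left factors.

The vector $y_p(\pi)$ is integral, its entry at $p$ is a unit, and its earlier entries have valuation at least $Q>2N$. Apply $\Delta_\Omega$ and rescale so that the entry at $p$ is $1$. The entry at $i$ now has valuation at least $|i-p|$. Thus the vector reduces to the $p$-th standard basis vector, and its entries outside the block of $p$ have valuation greater than $2\rho$.

Next apply the block diagonal factor. Consider the $c_j\le\rho_j$ vectors with $p\in\Omega_j$, and let $S_j'$ consist of the first $c_j$ elements of $S_j$. The restrictions of these vectors to $S'_j$ form a matrix congruent to $\cC[S'_j,\mathcal P\cap\Omega_j]$. It is invertible over $\cO$ by Lemma~\ref{lem:local}. After a change of basis over $\cO$, we obtain integral vectors $\xi_i$, $i\in S_j'$, that restrict to the standard basis on $S_j'$. Their entries outside $S_j$ still have valuation greater than $2\rho$.

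Finally, consider $u_i^{-2}\Delta_0^2\xi_i$. This scaling adds $2(i'-i)$ to the valuation of entry $i'$. The entry at $i$ remains $1$, and the other entries in $S'_j$ remain $0$. The entries in $S_j\setminus S_j'$ acquire positive valuation because $i'>i$. The entries outside $S_j$ keep positive valuation because $2|i'-i|<2\rho$.
\end{proof}

\begin{lemma}\label{lem:total}
Let $A\in\F_q^{r\times r}$ and $U,V\in\F_q^{w^2\times r}$. Suppose that $V$ $w^2$-separates $\ker A$ and that $U$ $w^2$-separates $\ker A^\top$. Then
\[
\sum_{a\in\F_q}\sum_{i=0}^{Q-1}\corank\bigl(A+U^\top P(z_{a,i})V\bigr)\le\beta Q,\qquad\text{where }\beta=O(dw(J+1)^2).
\]
\end{lemma}

\begin{proof}
We first show that $\det(A+U^\top PV)\ne0$. Change bases over $\F_q$ on both sides so that $A=\diag(I,0)$, where the zero block has size $c=\corank A$. Split the columns of $\Delta_0\Gamma U=(U_1\mid U_2)$ and $\Delta_0\Gamma V=(V_1\mid V_2)$ accordingly. All entries of these matrices have positive valuation, and
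\[
A+U^\top PV=\begin{pmatrix}I+U_1^\top\cC_0V_1&U_1^\top\cC_0V_2\\U_2^\top\cC_0V_1&U_2^\top\cC_0V_2\end{pmatrix}.
\]
The upper left block is invertible over $\cO$. Its Schur complement is $U_2^\top\cC'V_2$, where
\[
\cC'=\cC_0-\cC_0V_1(I+U_1^\top\cC_0V_1)^{-1}U_1^\top\cC_0\equiv\cC_0\pmod\fp.
\]
The spaces $V(\ker A)$ and $U(\ker A^\top)$ are admissible of dimension $c$. By Lemma~\ref{lem:coordinate}, invertible column operations over $F$ turn each of $V_2$ and $U_2$ into an integral matrix whose columns reduce to distinct standard basis vectors. The Schur complement then reduces to a $c\times c$ submatrix of $\cC_0$, up to reordering. This is nonsingular by Lemma~\ref{lem:local}.

To bound the weight, use
\[
\det(A+U^\top PV)=\det\begin{pmatrix}A&(\Gamma U)^\top&0\\0&I&G_0\\\Gamma V&0&I\end{pmatrix}.
\]
Each term of the expansion contains at most one entry from each row of $\Gamma U$, of $\Gamma V$, and of $G_0$. The rows of $\Gamma$ indexed by $S_j$ have entries of weight at most $3d+d(j+1)2^{j+1}$. So the determinant has weight at most
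\[
\beta=3d\rho+2\sum_{j=0}^J\rho_j\bigl(3d+d(j+1)2^{j+1}\bigr)=O(dw(J+1)^2).
\]
Lemma~\ref{lem:zeros} completes the proof.
\end{proof}

\subsection{One Round}

\begin{definition}
A \emph{state} is a triple $(E,U,V)$ of matrices over $\F_q$, where $E$ is $r\times k$, $U$ has $r$ columns, and $V$ has $k$ columns. It is \emph{$D$-good} for $M\in\F_q^{k\times r}$ if $VM$ $D$-separates $\ker(EM)$ and $U$ $D$-separates $\ker((EM)^\top)$.
\end{definition}

\begin{proposition}\label{prop:round}
Let $D\ge1$, let $B\in[q]$, and let $\delta_0\in(0,1/2]$. To each state one can explicitly assign $B$ successors with the following property. If the state is $D$-good for $M$, then all but $3\delta_0B$ successors are $(\Theta D/B)$-good for $M$, where
\[
\Theta=\bigl(\tau(\min\{q,D\})\log(2D)/\delta_0\bigr)^{O(1)}.
\]
\end{proposition}

\begin{proof}
Choose $w=2^J$ with $D\le w^2<4D$. Truncate or pad $U$ and $V$ to $w^2$ rows; this preserves $D$-goodness. Index the successors by $B$ elements $a\in\F_q$.

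By Lemma~\ref{lem:points}, the matrices $\Gamma(z_{a,0})$ and $P(z_{a,0})$ have entries in $\F_q$. For fixed $a$, the matrix $\Phi(\pi)$ takes the same value at every $z_{a,i}$. So consecutive values of $\Gamma$ differ by a matrix of rank at most $(J+1)d$, and
\[
\rank\bigl(P(z_{a,i})-P(z_{a,i-1})\bigr)\le(2J+3)d.
\]
Expand a row basis of this difference in a basis of $\KK$ over $\F_q$. After padding, this gives a matrix $X_{a,i}$ over $\F_q$ with $m=(2J+3)d^2$ rows. It annihilates exactly those vectors of $\F_q^{w^2}$ that the difference annihilates.

Take $R_a$ from Lemma~\ref{lem:compress}(a) with $n=B$ and $s=2w$, and let $x_0=2\ell^2b$ be the threshold in that lemma. Let $W_a$ be the stack of
\[
X_{a,1},\ \dots,\ X_{a,Q-1},\quad\Gamma(z_{a,0}),\quad R_a,
\]
in this order. The successor indexed by $a$ is
\[
\bigl(E+U^\top P(z_{a,0})V,\ \ W_aU,\ \ W_aV\bigr).
\]

Suppose that the state is $D$-good for $M$. Put $A=EM$ and $A_{a,i}=A+U^\top P(z_{a,i})VM$. By Lemma~\ref{lem:total} and Markov's inequality, all but $\delta_0B$ values of $a$ satisfy
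\begin{equation}\label{eq:orbit}
\sum_{i=0}^{Q-1}\corank A_{a,i}\le\frac{\beta Q}{\delta_0B}.
\end{equation}
By \eqref{eq:dim}, both kernels of $A$ have dimension less than $2w$. After excluding at most $2\delta_0B$ further values, the conclusion of Lemma~\ref{lem:compress} therefore holds both for $VM$ on $\ker A$ and for $U$ on $\ker A^\top$. Fix a remaining $a$. Put
\[
K'_x=(\ker A_{a,0})(W_aVM,x),\qquad x_1=2(mQ+\rho+x_0).
\]

\smallskip\noindent\textbf{Case 1: $x<x_1$.}
Let $y=\min\{Q,\lfloor x/m\rfloor+1\}$. Every vector of $K'_x$ is annihilated by $X_{a,i}VM$ for $1\le i<y$, and hence by each of $A_{a,0},\dots,A_{a,y-1}$. By \eqref{eq:orbit}, $y\dim K'_x\le\beta Q/(\delta_0B)$. Since $x+1\le x_1y/Q$, we get
\[
(x+1)\dim K_x'\le\frac{x_1\beta}{\delta_0B}.
\]

\smallskip\noindent\textbf{Case 2: $x\ge x_1$.}
Every vector of $K'_x$ is annihilated by $\Gamma(z_{a,0})VM$, so it lies in $\ker A$. It is also annihilated by the first $x-m(Q-1)-\rho\ge x/2\ge x_0$ rows of $R_aVM$. Lemma~\ref{lem:compress} gives $(x+1)\dim K_x'=O(\ell^3D/(\delta_0B))$.

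\smallskip
By Lemma~\ref{lem:modulus} and $B\le q$, each of $d$, $m$, $\ell$, $Q/w$, $x_0/w$ and $\beta/w$ is at most a fixed power of $\tau(\min\{q,D\})\log(2D)/\delta_0$. Both cases thus give the bound $\Theta D/B$. Since $P$ is symmetric, $A_{a,i}^\top=A^\top+(VM)^\top P(z_{a,i})U$. The same argument then applies to $W_aU$ on $\ker A_{a,0}^\top$.
\end{proof}

\section{Putting It Together}

\begin{theorem}[General form of Theorems~\ref{thm:ext} and~\ref{thm:design}]\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $1\le r\le t<k$, let $\delta\in(0,1)$, let $q$ be a prime power, and put
\[
\Lambda=\tau(\min\{q,r\})\,\log(2r)/\delta.
\]
If $q\ge\Lambda^C$, then there is an explicit $(k,r,t,\delta n)$ weak lossless rank condenser over $\F_q$ of size
\[
n\le\Lambda^{C(1+\log_qr)}\,\frac{r(k-r)}{t-r+1}.
\]
\end{theorem}

\begin{proof}
Put $g=t-r+1$ and $\delta_0=\delta/(18\log2r)$. Since $\Lambda\ge4$, absolute constants are at most $\Lambda^{O(1)}$. We maintain a list of states and a number $D$, and we stop as soon as $D<g$.

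Start with $D=r(k-r)\ge g$ and the single state
\[
E=(I_r\mid0),\qquad U=I_r,\qquad V=(0\mid I_{k-r}).
\]
Let $M$ have rank $r$. Then $VM$ is injective on $\ker(EM)$, so both kernels of $EM$ have dimension at most $\min\{r,k-r\}$. The two lists have $r$ and $k-r$ rows and are injective on the respective kernels. Hence this state is $D$-good for $M$.

\paragraph{First phase.}
There are at most three rounds. Each applies Lemma~\ref{lem:compress} with $s=r$. The first uses version~(b), with $b=(q^{r^2}/\delta_0)^{O(1)}$. The other two use version~(a), with $b=O(r(1+\log_q(Dr/\delta_0)))$; this is valid for any number $B\le D$ of choices.

If $D<rb$, skip the round. Otherwise let $B$ be the largest power of $4$ with
\[
B\le D/\max\{rb,\ g/(4\Theta_1)\},
\]
where $\Theta_1=\Lambda^{O(1)}$ is a sufficiently large constant multiple of $\ell^3/\delta_0$. Replace each state by the $B$ states $(E,R_aU,R_aV)$, and replace $D$ by $\Theta_1D/B$.

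All but a $2\delta_0$ fraction of the successors of a good state are good for the new value of $D$. For $x\ge2\ell^2b$ this is Lemma~\ref{lem:compress}. For smaller $x$ it follows from $(x+1)r\le2\ell^2rb\le2\ell^2D/B$.

After each round, $D\ge g/4$, and either we stop or $D<4\Theta_1rb$. If we do not stop, the three rounds therefore give, in turn,
\[
\log_qD=O(r^2+\log\Lambda),\qquad D\le r^4\Lambda^{O(1)},\qquad D\le r^2\Lambda^{O(1)}.
\]

\paragraph{Second phase.}
For $D\le r^2\Lambda^{O(1)}$, the factor in Proposition~\ref{prop:round} is at most some $\Theta_2=\Lambda^{O(1)}$. Indeed, $D\le r^{O(1)}$ if $\Lambda\le r$, and $D\le\Lambda^{O(1)}$ otherwise. Take $C$ large enough that $q\ge\Theta_2^2$ and that $D\le qr^2$ at the start of this phase.

While $D\ge g$, apply Proposition~\ref{prop:round} to every state with
\[
B=\min\{q,\ \lfloor\Theta_2D/g\rfloor+1\},
\]
and replace $D$ by $\Theta_2D/B$. The new value is at least $g/2$. Either it is less than $g$, or $B=q$ and $D$ has been divided by at least $\sqrt q$. So this phase has at most $1+2\log_q(qr^2)$ rounds.

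\paragraph{Output.}
The total number of rounds is $R\le6+4\log_qr\le6\log2r$. For each $M$ of rank $r$, all but a fraction $3\delta_0R\le\delta$ of the final states are $D$-good for $M$, where $g/4\le D<g$.

For each final state, output $E$ stacked on the first $g-1$ rows of $V$. This matrix has $t$ rows. If the state is good, the kernel of its product with $M$ has dimension at most $D/g<1$. Hence the error is at most $\delta$.

Each round multiplies the product of $D$ and the list size by $\Theta_1$ or $\Theta_2$. Therefore
\[
n\le4\max\{\Theta_1,\Theta_2\}^R\,r(k-r)/g,
\]
which is the stated bound when $C$ is large. Since $\Lambda^C\le q$, all list sizes and values of $D$ are $\poly(k,q)$. A round of the first phase is executed only if $b\le D$. So the running time is $\poly(k,q)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ext} and~\ref{thm:design}]
Take $\delta=1/(2\log2r)$. If $c_\eps$ is large enough, then
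\[
\Lambda\le\tau(q)(2\log2r)^2\le q^{\eps/(2C)}.
\]
So Theorem~\ref{thm:main} applies, and $\Lambda^{C\log_qr}\le r^{\eps/2}$. We also have $\Lambda\le\tau(r)^{O(1)}$, so $\Lambda^C=O_\eps(r^{\eps/2})$. The overhead is thus $O_\eps(r^\eps)$. If $q\ge r^\eps$, it is at most $\Lambda^{C(1+1/\eps)}=\tau(r)^{O(1/\eps)}$.

The case $t=r$ is Theorem~\ref{thm:ext}. For Theorem~\ref{thm:design}, choose a subspace of codimension exactly $t$ inside the kernel of each matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We use the reduction of Fancsali and Sziklai \cite{FZ16}, in the form of \cite[Lemma~6.1]{GRSZ26}. It states that the projectivized row spaces of a lossless rank extractor for rank $s+1$, with size $n$ and error less than $1$, have as their union a strong $s$-blocking set of at most $2nq^s$ points. Apply it to Theorem~\ref{thm:ext} with $r=s+1$.
\end{proof}

\section{Concluding Remarks and Open Problems}

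Three gaps separate Theorem~\ref{thm:main} from the probabilistic construction.

\begin{enumerate}
\item Can size $r^{1+\eps}k$ be achieved over a field of constant size, or over $\F_2$? Each of our rounds gains at most a factor $q$ and loses a factor polylogarithmic in $r$. Part of this loss is the number $d\ge\log_qQ$ of branch points.

\item Can the strong guarantee be achieved with similar parameters? Our analysis does not control the corank after a failed round, so it bounds the total rank loss only by $r\delta n$.

\item Can the overhead be made constant over prime fields of size $\poly(r)$? Theorem~\ref{thm:ext} leaves a factor $(\log r)^{O(\log\log\log r)}$.
\end{enumerate}

\begin{thebibliography}{ABELS96}
\small
\bibitem[ABELS96]{ABELS96} A. Albanese, J. Bl\"omer, J. Edmonds, M. Luby, and M. Sudan. Priority encoding transmission. \emph{IEEE Trans. Inform. Theory} 42, 1996.
\bibitem[AEL95]{AEL95} N. Alon, J. Edmonds, and M. Luby. Linear time erasure codes with nearly optimal recovery. \emph{FOCS}, 1995.
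\bibitem[APR83]{APR83} L. Adleman, C. Pomerance, and R. Rumely. On distinguishing prime numbers from composite numbers. \emph{Ann. of Math.} 117, 1983.
\bibitem[BDGP24]{BDGP24} A. Bishnoi, J. D'haeseleer, D. Gijswijt, and A. Potukuchi. Blocking sets, minimal codes and trifferent codes. \emph{J. London Math. Soc.} 109, 2024.
\bibitem[Ber70]{Ber70} E. Berlekamp. Factoring polynomials over large finite fields. \emph{Math. Comp.} 24, 1970.
\bibitem[CDG26]{CDG26} G. Cohen, D. Doron, and N. Goldgraber. Algebraic-geometric Parvaresh--Vardy subspace designs and rank condensers. arXiv:2609.32834.
\bibitem[CWZZ26]{CWZZ26} K. Cheng, R. Wu, Z. Zhang, and J. Zhu. Alphabet-efficient subspace design codes via dimension-free adaptive sampling. arXiv:2612.28872.
\bibitem[FG15]{FG15} M. Forbes and V. Guruswami. Dimension expanders via rank condensers. \emph{RANDOM}, 2015.
\bibitem[FS12]{FS12} M. Forbes and A. Shpilka. On identity testing of tensors, low-rank recovery and compressed sensing. \emph{STOC}, 2012.
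\bibitem[FS16]{FZ16} Sz. Fancsali and P. Sziklai. Higgledy-piggledy subspaces and uniform subspace designs. \emph{Des. Codes Cryptogr.} 79, 2016.
\bibitem[FSS14]{FSS14} M. Forbes, R. Saptharishi, and A. Shpilka. Hitting sets for multilinear read-once algebraic branching programs, in any order. \emph{STOC}, 2014.
\bibitem[GG81]{GG81} O. Gabber and Z. Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. System Sci.} 22, 1981.
\bibitem[GGH26]{GGH26} R. Goyal, V. Guruswami, and J.-T. Hsieh. Explicit constant-alphabet subspace design codes. arXiv:2604.15218.
\bibitem[GK16]{GK16} V. Guruswami and S. Kopparty. Explicit subspace designs. \emph{Combinatorica} 36, 2016.
\bibitem[GR08]{GR08} A. Gabizon and R. Raz. Deterministic extractors for affine sources over large fields. \emph{Combinatorica} 28, 2008.
\bibitem[GRSZ26]{GRSZ26} Z. Guo, R. Raj, C. Shangguan, and Z. Zhang. Explicit rank extractors and subspace designs via function fields, with applications to strong blocking sets. arXiv:2604.13431.
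\bibitem[Gur09]{Gur09} V. Guruswami. Artin automorphisms, cyclotomic function fields, and folded list-decodable codes. \emph{STOC}, 2009.
\bibitem[GXY18]{GXY18} V. Guruswami, C. Xing, and C. Yuan. Subspace designs based on algebraic function fields. \emph{Trans. Amer. Math. Soc.} 370, 2018.
\bibitem[Jus72]{Jus72} J. Justesen. A class of constructive asymptotically good algebraic codes. \emph{IEEE Trans. Inform. Theory} 18, 1972.
\bibitem[KKM79]{KKM79} T. Kailath, S.-Y. Kung, and M. Morf. Displacement ranks of matrices and linear equations. \emph{J. Math. Anal. Appl.} 68, 1979.
\bibitem[Sho90]{Sho90} V. Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.} 54, 1990.
\bibitem[Sti09]{Sti09} H. Stichtenoth. \emph{Algebraic Function Fields and Codes}, 2nd edition. Springer, 2009.
\bibitem[WZ99]{WZ99} A. Wigderson and D. Zuckerman. Expanders that beat the eigenvalue bound: explicit construction and applications. \emph{Combinatorica} 19, 1999.
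\end{thebibliography}

\appendix
\section{Lossy Condensers over Arbitrary Finite Fields}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:cond}(a)]
Let $e$ be the least integer with $q^e>n(s+1)+x/\eta$. Put $\F'=\F_{q^e}$, and let $\gamma$ generate its multiplicative group. Set $h=\lceil x/e\rceil$ and $m=s+\lceil x/(e\eta n)\rceil$. The order of $\gamma$ is at least $\max\{h,nm\}$. Embed $\F_q^x$ linearly in the polynomials over $\F'$ of degree less than $h$, and define
\[
C_af=\bigl(f(\gamma^{(a-1)m+l})\bigr)_{0\le l<m}.
\]
Over $\F_q$, this map has $em\le x/(\eta n)+e(s+1)$ rows. For an $\F'$-subspace $Y$ of dimension at most $s$, Lemma~\ref{lem:GK} gives
\[
\sum_a\dim(Y\cap\ker C_a)\le\frac{h-1}{m-s+1}\dim Y\le\eta n\dim Y.
\]

Now let $K$ be an $\F_q$-subspace of dimension at most $s$. After extending scalars to $\F'$, the map $C_a$ becomes the direct sum of its $e$ Galois conjugates $C_a^{(i)}$. Each conjugate family satisfies the same bound. Let $Y_i$ be the projection to the $i$-th summand of those vectors of $K\otimes\F'$ that vanish on the earlier summands. Then $\sum_i\dim Y_i=\dim K$ and
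\[
\dim(K\cap\ker C_a)\le\sum_i\dim(Y_i\cap\ker C_a^{(i)}).
\]
Summing over $a$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cond}(b)]
Following \cite{GGH26}, we use the construction of Alon, Edmonds, and Luby \cite{AEL95}. By padding we may assume $x\ge n$, at a cost of $O(1/\eta)$ rows.

Take an explicit $\F_q$-linear code of dimension $x$ whose rate and relative distance are at least absolute constants \cite{Jus72}. Pad it and split it into $n$ blocks $c_v:\F_q^x\to\F_q^m$, where $m=O(x/n)$. Every nonzero vector is nonzero on at least an $\alpha$ fraction of the blocks, for an absolute constant $\alpha\in(0,1]$.

Put $\nu=\alpha\eta/(4sq^{s^2})$. As $n$ is a square, a power of the Margulis--Gabber--Galil expander \cite{GG81} gives a regular multigraph on $[n]$ of degree $d_0=\nu^{-O(1)}$, with nontrivial normalized eigenvalues of absolute value at most $\nu$. Write $v[1],\dots,v[d_0]$ for the neighbors of $v$. Take $H_1,\dots,H_{d_0}$ from part~(a), with $m$ columns and loss $\eta/2$. Let $C_u$ be the stack of the $d_0$ maps $H_ic_v$ with $v[i]=u$. Its number of rows is
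\[
O\bigl(m/\eta+d_0s\log(2md_0s/\eta)\bigr)=O\bigl(m/\eta+(d_0s)^2\bigr),
\]
as required.

Fix $K$ of dimension at most $s$, and put $K_u=K\cap\ker C_u$. For subspaces $K''\subseteq K'\subseteq K$, define
\[
\psi(u)=\dim(K_u\cap K')-\dim(K_u\cap K'')\in[0,s].
\]
By expansion and Chebyshev's inequality, $|\ex_i\psi(v[i])-\ex_u\psi(u)|>\eta/2$ for at most a $(2s\nu/\eta)^2$ fraction of the vertices $v$. There are at most $q^{2s^2}$ pairs $(K',K'')$. So less than an $\alpha$ fraction of the vertices are exceptional for some pair.

Given $0\ne K'\subseteq K$, we can therefore choose an unexceptional $v$ with $c_vK'\ne0$. Put $K''=K'\cap\ker c_v$. Then
\[
\psi(v[i])=\dim c_v(K_{v[i]}\cap K')\le\dim(c_vK'\cap\ker H_i),
\]
and hence
\[
\ex_u\psi(u)\le\frac\eta2\dim c_vK'+\frac\eta2\le\eta\,(\dim K'-\dim K'').
\]
Start with $K'=K$, and repeat with $K''$ in place of $K'$ until the zero subspace is reached. The inequalities telescope to $\ex_u\dim K_u\le\eta\dim K$.
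\end{proof}

\end{document}
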